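# Small representations of the Dwyer–Wilkerson 2-compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=DI(4)=\mathrm{DW}_3$ be the exotic 2-compact group. We prove that $BG$ carries a nontrivial fibration with fibre the 2-complete sphere $S^{n-1}$ if and only if $n\ge45$. In particular, the 15-dimensional spherical representation suggested by Baker and Bauer does not exist. We also determine which characters come from unitary representations of $G$. We deduce that the smallest faithful one has dimension between $1792$ and $2^{21}$. The previous upper bound was $2^{46}$.

## 1. Introduction

The 2-compact group $G$ of Dwyer and Wilkerson [DW1] is the only simple 2-compact group that does not come from a Lie group [AG]. Its mod 2 cohomology is the Dickson algebra
$$H^*(BG)=\mathbb F_2[x_8,x_{12},x_{14},x_{15}].$$
A *unitary representation* of dimension $n$ is a map $BG\to BU(n)^\wedge_2$. A *spherical representation* of dimension $n$ is a fibration over $BG$ with fibre $(S^{n-1})^\wedge_2$. Either is *faithful* if it is nontrivial on every subgroup of order 2. For $G$ this is the same as being nontrivial (Lemma 2.1).

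The best previous results that I know of are the following.

* Ziemiański [Z2] constructed a faithful unitary representation of dimension $2^{46}$, using his study of the homotopy representations of $\mathrm{Spin}(7)$ [Z1].
* Bauer [Ba] constructed a *stable* 45-dimensional sphere with $G$-action. Bauer and Castellana [BC] constructed a $G$-space from which it splits off stably as the top cell.
* While realizing the quadruple Joker, Baker and Bauer [BB] lifted $x_{15}$ to $\mathrm{tmf}$-cohomology on a finite approximation to $BG$. They asked whether $G$ has a faithful spherical representation of dimension 15.

We answer this question and find the exact minimum.

**Theorem A.** *$G$ has a nontrivial spherical representation of dimension $n$ if and only if $n\ge45$. For $n=45$ there is one whose total space has cohomology $\mathbb F_2[x_8,x_{12},x_{14},x_{15}]/(x_{15}^3)$.*

Let $S$ be a maximal discrete 2-toral subgroup of $G$. A unitary representation of $G$ restricts to a linear representation of $S$ that is invariant under fusion in $G$. We show that there is no further restriction.

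**Theorem B.** *Every fusion-invariant representation $S\to U(n)$ extends to a map $BG\to BU(n)^\wedge_2$. Thus a character of the maximal torus comes from a unitary representation of $G$ if and only if it is invariant under the Weyl group of $G$ and comes from a map $B\mathrm{Spin}(7)\to BU(n)^\wedge_2$.*

**Theorem C.** *$G$ has a faithful unitary representation of dimension $2^{21}$. Every map $BG\to BU(n)^\wedge_2$ with $n<1792$ is null-homotopic.*

With Lemma 2.1 it follows, for example, that every map $BG\to (BE_8)^\wedge_2$ is null-homotopic. Theorem B reduces the exact unitary minimum to a problem about characters. I do not solve that problem, and I do not claim that the extensions in Theorem B are unique.

Cohomology has coefficients in $\mathbb F_2$, and $\mathbb Z_2$ denotes the 2-adic integers.

## 2. Background

### The group

We use the following facts from [DW1, No]. Up to conjugacy there is one monomorphism $(\mathbb Z/2)^i\to G$ for each $i=1,2,3,4$, and there is none for $i>4$. The centralizers are the 2-completions of
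$$\mathrm{Spin}(7),\qquad SU(2)^3/\{\pm1\},\qquad T\rtimes\langle\omega\rangle,\qquad A=(\mathbb Z/2)^4 .$$
Here $T$ is the maximal torus, of rank 3, and $\omega$ is an involution inverting it. Write $\check T=(\mathbb Z/2^\infty)^3$ for the discrete torus and $\Omega=\check T[2]$, so that $A=\Omega\times\langle\omega\rangle$. Then $H^*(BG)=H^*(BA)^{GL_4(2)}$, and $x_{15}$ is the product of the 15 nonzero linear forms.

The Weyl group $W=\{\pm1\}\times GL_3(2)$ is Klein's reflection group, number 24 of Shephard and Todd. We use its usual coordinates. Let $\alpha,\beta\in\mathbb Z_2$ be the roots of $X^2-X+2$, with $\alpha$ odd. Then $\alpha+\beta=1$ and $\alpha\beta=2$. The character lattice of $\check T$ is
$$L=\{(a,b,c)\in\mathbb Z_2^3: a+b+c\text{ even}\}.$$
The group $W$ is generated by the signed permutations and
$$\sigma(a,b,c)=\Big(\frac{b+c}{\alpha},\ \frac{\alpha a+b-c}{2},\ \frac{\alpha a-b+c}{2}\Big).$$
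It acts on $L/2L$ as $GL_3(2)$, with kernel $\pm1$. The signed permutations form the stabilizer of the class of $(2,0,0)$.

The 21 reflections are conjugate. Their 42 *roots* form one orbit $\mathcal R$, consisting of the signed permutations of
$$(2,0,0),\qquad(0,\alpha,\alpha),\qquad(\beta,1,1).$$
The stabilizer of a nonzero vector is called *parabolic*. It is trivial, generated by one reflection, dihedral of order 8 (for multiples of roots), or $\Sigma_3$ (for multiples of the 56 conjugates of $(\beta,\beta,\beta)$).

### Fusion

We may take $S\subset\mathrm{Spin}(7)$ to be the discrete form of the preimage of $((O(2)\wr\Sigma_2)\times O(2)\times O(1))\cap SO(7)$. Thus $|S/\check T|=16$. Let $\mathcal F$ be the fusion system of $G$ on $S$, and $\mathcal O$ the orbit category of its centric subgroups. By [BLO, 4.6 and §10],
$$BG\simeq\big(\operatorname{hocolim}_{P\in\mathcal O}BP\big)^\wedge_2. \tag{2.1}$$
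Every element of $S$ is conjugate into $\check T$, and fusion in $\check T$ is controlled by $W$. So a $W$-invariant function $\chi$ on $\check T$ has a unique $\mathcal F$-invariant extension $\tilde\chi$ to $S$.

For $P\le S$, maps $BP\to BU(n)^\wedge_2$ correspond to representations $\rho$ of $P$. The component of $\rho$ in the mapping space is $BC_{U(n)}(\rho P)^\wedge_2$. This is [DZ] for finite $P$, and the general case follows by passing to limits.

### Higher limits

Functors are contravariant, with values in $\mathbb Z_{(2)}$-modules. For a finite group $\Gamma$, let $\mathcal O_2(\Gamma)$ be its orbit category of 2-subgroups. The groups $\Lambda^*(\Gamma;M)$ are the higher limits of the functor on $\mathcal O_2(\Gamma)$ with value $M$ at the trivial subgroup and $0$ elsewhere.

**(L1)** [BLO, 5.2–5.4] If a functor $\Theta$ on $\mathcal O$ is concentrated on the class of $P$, then $\lim^*\Theta=\Lambda^*(\mathrm{Out}_{\mathcal F}(P);\Theta(P))$. For arbitrary $\Theta$, if these groups vanish in degree $j$ for all $P$, then $\lim^j\Theta=0$.

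**(L2)** [JMO, §6], [Gr] We have $\Lambda^*(\Gamma;M)=0$ if $O_2(\Gamma)\neq1$ or if an involution acts trivially on $M$. Also $\Lambda^j(\Gamma;M)=0$ if $j$ exceeds the 2-rank of $\Gamma$. For $\Gamma=GL_4(2)$ the only possibly nonzero group is $\Lambda^3=\mathrm{Hom}_\Gamma(\mathrm{St},M)$, where $\mathrm{St}$ is the irreducible Steinberg lattice of rank 64.

**(L3)** [Gr, Theorems 1.1, 1.2] The higher limits of a functor $\Theta$ on $\mathcal O_2(\Gamma)$ are naturally the cohomology of the complex
$$C^k=\prod_{[R_0<\dots<R_k]}\Theta(R_0)^{N(R_0)\cap\dots\cap N(R_k)}.$$
The product runs over conjugacy classes of chains of radical 2-subgroups, that is, subgroups with $R=O_2(N(R))$.

**Lemma 2.1.** *Let $Z$ be simply connected and 2-complete, with $Z\simeq\mathrm{Map}(BP,Z)_0$ for all finite 2-groups $P$. If $f:BG\to Z$ is null on a subgroup of order 2, then $f$ is null.*

By Miller's theorem [Mi], this applies to $BH^\wedge_2$ for a compact connected Lie group $H$, and to the universal cover of $B\mathrm{Aut}((S^{n-1})^\wedge_2)$.

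*Proof.* We use Zabrodsky's lemma [Dw, 3.5]. For finite 2-groups $K\trianglelefteq P$, it identifies homotopy classes of maps $B(P/K)\to Z$ with those of maps $BP\to Z$ that are null on $BK$.

All involutions are conjugate, so $f$ is null on each. Let $t\in\check T$, and suppose that $f$ is null on $\langle t^2\rangle$. Then $f$ descends to $\langle\omega,t\rangle/\langle t^2\rangle$. This group is elementary abelian and is generated by the images of the involutions $\omega$ and $\omega t$. Dividing out one and then the other shows that $f$ is null on $\langle\omega,t\rangle$. By induction, $f$ is null on every cyclic subgroup of $S$.

A map on a finite 2-group that is null on all cyclic subgroups is null: divide by a central involution and use induction. Passing to limits, $f$ is null on every $P\le S$, and $\mathrm{Map}(BP,Z)_0\simeq Z$. By (2.1), $f$ comes from a map on the nerve of $\mathcal O$. That nerve is $\mathbb F_2$-acyclic by (L1) and (L2), because $\mathrm{Out}_{\mathcal F}(P)$ has even order for $P\ne S$. ∎

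## 3. There are no small spheres

The use of dimension functions for homotopy actions goes back to Grodal and Smith; see Okay and Yalçın [OY]. They stabilize by joins. We use suspensions, which keep the functions integral.

We need the following properties of Lannes' functor $\mathrm{Fix}$ for an elementary abelian group $V$ ([La], [DW3]; see [OY, §§2–3]).

* It is exact and commutes with suspension.
* For a finitely generated unstable $H^*BV$-module $M$, the map $M\to H^*BV\otimes\mathrm{Fix}\,M$ becomes an isomorphism after inverting the nonzero linear forms.
* If $V$ acts on a 2-complete sphere $X$ and $\mathrm{Fix}\,H^*_V(X)\cong H^*(S^r)$ with $r\ge2$, then $X^{hV}\simeq(S^r)^\wedge_2$. In this case the natural map $\mathrm{Fix}\,H_V^*(X)\to H^*(X^{hV})$ is an isomorphism.

Let $X=(S^{n-1})^\wedge_2$, and let $M$ be the reduced cohomology of the Thom space over $BV$. It is free of rank one. So $\mathrm{Fix}\,M$ is one-dimensional, and the Thom class maps to $\ell_1\cdots\ell_k\otimes u$, where the $\ell_i$ are nonzero linear forms and $|u|=n-k\geq0$. The total Stiefel–Whitney class is therefore
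$$w=(1+\ell_1)\cdots(1+\ell_k),\qquad k\le n. \tag{3.1}$$

Put $X_m=(\Sigma^mX)^\wedge_2$. For $m\ge3$, the space $X_m^{hV}$ is a 2-complete sphere of dimension $m+n-k-1$, and its completed suspension is $X_{m+1}^{hV}$.

Now let a finite abelian 2-group $P$ act on $X$. Iterating this along a composition series gives integers $\delta(K)$, for $K\le P$, such that
$$X_m^{hK}\simeq(S^{m+\delta(K)-1})^\wedge_2\qquad(m\gg0).$$

**Lemma 3.1.** *The function $\delta$ is non-increasing. It is the dimension function of a virtual real representation of $P$.*

*Proof.* Suppose $K/H$ is elementary abelian, and apply (3.1) to its action on $X_m^{hH}$. For $H\le K'\le K$, the difference $\delta(H)-\delta(K')$ is the number of $\ell_i$ that do not vanish on $K'/H$. This gives monotonicity, and Borel's formula when $K/H\cong(\mathbb Z/2)^2$.

If $K/H$ has order 2 and lies in a cyclic subgroup of $P/H$ of order 4, then $w_1$ vanishes on $K/H$. Hence $\delta(H)-\delta(K)$ is even. These are the Borel–Smith conditions for $P$, which characterize dimension functions of virtual real representations [tD, III.5.4]. ∎

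**Proposition 3.2.** *A nontrivial spherical representation of $G$ has dimension $n\ge45$.*

*Proof.* We have $n\geq3$, since $BG$ is simply connected and $H^2(BG;\mathbb Z_2)=0$. Apply (3.1) to $A$. By $GL_4(2)$-invariance, every nonzero linear form occurs the same number $j$ of times. Thus $n\ge15j$.

Suppose $j=0$, and let $C\le A$ have order 2. The Gysin sequence is then a short exact sequence of unstable modules
$$0\to H^*BC\to H_C^*(X)\to\Sigma^{n-1}H^*BC\to0.$$
Applying $\mathrm{Fix}$ shows that $X^{hC}\to X$ is an equivalence. So the fibration is trivial over $BC$, and hence trivial by Lemma 2.1. Therefore $j>0$.

Take $P=\check T[8]$. For $K<P$ with cyclic quotient, let $\mu(K)$ be the total dimension of the constituents with kernel $K$ in the virtual representation of Lemma 3.1. Then $\mu(K)=\delta(K)-\delta(K^+)\ge0$, where $K^+/K$ has order 2. The function $\mu$ is $W$-invariant, and it is even when $|P/K|\geq4$. Fourteen of the fifteen linear forms are nonzero on $\Omega$, so
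$$14j=\delta(1)-\delta(\Omega)=\sum_{P/K\cong\mathbb Z/8}\mu(K). \tag{3.2}$$

The subgroups in this sum correspond to cyclic subgroups of order 8 in $L/8L$. We claim that every $W$-orbit of these has at least 21 elements. An orbit is distributed equally over the seven nonzero classes of $L/2L$. Over the class of $(2,0,0)$, a generator has the form $2(x,y,z)$ with $x+y+z$ odd, and it determines $(x,y,z)$ modulo 4. If exactly one of $x,y,z$ is odd, permutations give at least three different subgroups. If all are odd, sign changes give four. This proves the claim.

Now (3.2) gives $14j\ge2\cdot21$. Hence $j\ge3$ and $n\ge45$. ∎

## 4. An action on the 44-sphere

For a Lie group, the unit sphere of the adjoint representation is assembled from flag varieties, following the action of the Weyl group on the unit sphere of the Cartan subalgebra. This is the starting point of [BC]. Our $W$ has no real reflection representation. We build a mod 2 substitute for that sphere by Swan's method of attaching free cells.

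Let $s_1,s_2,s_3$ be the coordinate sign changes, and let $\tau$ interchange the first two coordinates. Then $W_2=\langle s_1,\tau\rangle\times\langle s_3\rangle$ is a Sylow 2-subgroup of $W$. It acts as a reflection group on the ordinary sphere $S^2$.

**Lemma 4.1.** *There is a 3-dimensional $W$-complex $Y$ with parabolic isotropy groups, and a $W_2$-map $f:S^2\to Y$ that induces a chain homotopy equivalence over $\mathbb F_2W_2$.*

*Proof.* The mirror $a=0$ contains eight roots and eight conjugates of $(\beta,\beta,\beta)$. The group $C_W(s_1)/\langle s_1\rangle\cong D_8$ acts on it by signed permutations of $(b,c)$. It permutes the eight roots like the vertices and edge midpoints of a square, and it permutes the other eight vectors freely. So these 16 vectors can be placed equivariantly on a round circle.

Transport this circle to all 21 mirrors, and identify points that carry the same vector. We obtain a $W$-graph $Y_0$ with parabolic isotropy. A nontrivial subgroup whose fixed space has dimension 2, 1 or 0 fixes a circle, two points or nothing, respectively.

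A chamber for $W_2$ on $S^2$ is the triangle with vertices in the directions $(0,0,1)$, $(0,1,0)$, $(1,1,0)$. Send these to the roots $(0,0,2)$, $(0,2,0)$, $(\alpha,\alpha,0)$. Send the sides to the corresponding arcs of $Y_0$, which are two quarter circles and one eighth of a circle. This extends to an equivariant homeomorphism between the sets of points with nontrivial $W_2$-isotropy in $S^2$ and in $Y_0$.

Attach finitely many free $W$-cells to $Y_0$ to obtain a simply connected 2-complex $Y_1$. Our map extends to a $W_2$-map $f:S^2\to Y_1$. Its algebraic mapping cone is equivalent to a bounded complex of free $\mathbb F_2W_2$-modules. Hence
$$f_*:\mathbb F_2\to M:=H_2(Y_1;\mathbb F_2)$$
is an isomorphism in the stable module category of $W_2$. In particular, $M|_{W_2}\cong\mathbb F_2\oplus(\text{free})$.

So $M$ has exactly one nonprojective indecomposable summand $M_0$, and $M_0$ is a summand of $\mathbb F_2[W/W_2]$. The central element $-1$ acts trivially on that module, so $M_0|_{W_2}$ has no free summand. Therefore $M=\mathbb F_2\oplus\Pi$ with $\Pi$ projective, and $f_*$ maps isomorphically onto $M/\Pi$.

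Attach countably many free orbits of 2-cells by constant maps. By the Eilenberg swindle, this replaces $\Pi$ by a free module. By the Hurewicz theorem we can kill a basis of it with free 3-cells. Call the result $Y$. The mapping cone of $f$ is now equivalent to a bounded acyclic free complex, which is contractible. ∎

Let $R=H^*(BT)=\mathrm{Sym}(L/2L)$, graded for now by polynomial degree. Then $R^W$ is polynomial on generators of degrees 4, 6, 7. The last generator, $c_7$, is the product of the nonzero linear forms. For $K\le W$ put
$$\mathcal H^i_K=H^i\,\mathrm{Hom}_K(C_*(Y),R).$$

**Lemma 4.2.** *For $i>2$ we have $\mathcal H^i_W=0$. For $i=0,1,2$ there is a degree-preserving injection $\mathcal H^i_W\to c_7^{\,i}R^W$.*

*Proof.* By transfer, $\mathcal H^i_W$ embeds in $\mathcal H^i_{W_2}$. By Lemma 4.1, the latter is the cohomology of the chamber complex
$$R^{\langle s_1,\tau\rangle}\oplus R^{\langle s_1,s_3\rangle}\oplus R^{\langle\tau,s_3\rangle}\longrightarrow R^{s_1}\oplus R^{\tau}\oplus R^{s_3}\longrightarrow R. \tag{4.1}$$
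This gives the vanishing for $i>2$.

The images of $s_1$ and $\tau$ generate a Sylow subgroup of $GL_3(2)$, and $s_3=-(s_1\tau)^2$ maps to its central involution. After possibly interchanging $s_1$ and $\tau$, write $R=\mathbb F_2[x,y,z]$ with
$$s_1:y\mapsto y+x,\qquad\tau:z\mapsto z+y,\qquad s_3:z\mapsto z+x.$$
All terms of (4.1) are free over
$$I=R^{W_2}=\mathbb F_2\Big[x,\ y^2+xy,\ \prod_{v\in\langle x,y\rangle}(z+v)\Big].$$
They have bases with the following images in $R\otimes_I\mathbb F_2=\mathbb F_2[y,z]/(y^2,z^4)$.

| Ring | Image of a basis |
|---|---|
| $R^{\langle s_1,\tau\rangle}=I$ | $1$ |
| $R^{\langle s_1,s_3\rangle}=I[z^2+xz]$ | $1,\ z^2$ |
| $R^{\langle\tau,s_3\rangle}=I[y]$ | $1,\ y$ |
| $R^{s_1}=\mathbb F_2[x,y^2+xy,z]$ | $1,\ z,\ z^2,\ z^3$ |
| $R^{\tau}=\mathbb F_2[x,y,z^2+yz]$ | $1,\ y,\ z^2+yz,\ yz^2$ |
| $R^{s_3}=\mathbb F_2[x,y,z^2+xz]$ | $1,\ y,\ z^2,\ yz^2$ |

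Thus $(4.1)\otimes_I\mathbb F_2$ has one-dimensional $H^0$, $H^1$ and $H^2$, in polynomial degrees 0, 3 and 4. The last is spanned by $yz^3$. A minimal free complex equivalent to (4.1) therefore has the form $I\to I(-3)\to I(-4)$, and its differentials vanish for degree reasons. So each $\mathcal H^i_{W_2}$ is free of rank one over $I$, on a generator of degree 0, 3 or 4.

Now restrict to $\pm1$, where $\mathcal H^i_{\pm1}=H^i(\mathbb RP^2)\otimes R\cong R$. Let $N:R\to I$ be the sum over $W_2/\{\pm1\}$. Direct calculation gives
$$N(yz^3)=x^2y(x+y)\neq0.$$
Since $\mathrm{tr}(r\cdot\mathrm{res}\,u)=N(r)u$ and $\mathcal H^i_{W_2}$ is free, the restriction $\mathcal H^i_{W_2}\to R$ is injective.

The generator of $\mathcal H^1_{W_2}$ maps to an element of $I$ of odd degree, which is a multiple of $x$. The generator of $\mathcal H^2_{W_2}$ maps to $N(yz^3)$, a multiple of $x^2$. So $\mathcal H^i_W$ embeds in $R^W\cap x^iR$. As $W$ is transitive on the nonzero linear forms, this intersection is $c_7^{\,i}R^W$. ∎

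**Proof of Theorem A.** For parabolic $P$, put
$$BT_P=K((\pi_2BT)^P,2),\qquad BG_P=\mathrm{Map}(BT_P,BG)_{\mathrm{incl}}.$$
Then $W/P\mapsto BG_P$ is a functor on the orbit category of parabolic subgroups. Evaluation at the base point maps it to $BG$.

The subtorus $T_P$ contains an involution. Hence its centralizer $G_P$ is the completion of a Levi subgroup of $\mathrm{Spin}(7)$ with Weyl group $P$. The derived group of this Levi subgroup is $1$, $SU(2)$, $SU(3)$ or $Sp(2)$, so its integral cohomology is torsion-free. Thus $H^*(BG_P)$ is a polynomial subring of $R^P$, over which $R$ is free of rank $|P|$. Since $-1\notin P$, the group $P$ acts faithfully on $R$. The two normal rings $H^*(BG_P)\subset R^P$ therefore have the same fraction field, and
$$H^*(BG_P)=R^P.$$

Let $E\to BG$ be the homotopy coend of $W/P\mapsto Y^P$ with $W/P\mapsto BG_P$. It is built from one piece $D^i\times BG_P$ for each equivariant cell $D^i\times W/P$ of $Y$. The skeletal filtration gives a spectral sequence $\mathcal H^*_W\Rightarrow H^*(E)$. By Lemma 4.2, the Poincaré series of $H^*(E)$ is coefficientwise at most
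$$\frac{1+q^{15}+q^{30}}{(1-q^8)(1-q^{12})(1-q^{14})}. \tag{4.2}$$
This is the Poincaré series of $H^*(BG)/(x_{15}^3)$.

The space $(BG_1)_{hW}$ is the classifying space of the maximal torus normalizer [DW2, §9], which contains $A$. So there are maps over $BG$
$$Y_{hA}\to(Y\times BG_1)_{hW}\to E,$$
where $A$ acts on $Y$ through $A/\Omega=\{\pm1\}$. By Lemma 4.1, $H^*(Y_{hA})=H^*(BA)/(\ell^3)$, where $\ell$ is the linear form vanishing on $\Omega$. A Dickson invariant divisible by $\ell^3$ is divisible by $x_{15}^3$. Hence the kernel of $H^*(BG)\to H^*(E)$ lies in $(x_{15}^3)$. Comparison with (4.2) forces
$$H^*(E)=H^*(BG)/(x_{15}^3).$$

By the Eilenberg–Moore spectral sequence, the fibre of $E^\wedge_2\to BG$ has the cohomology of $S^{44}$. It is simply connected and 2-complete, so it is $(S^{44})^\wedge_2$. The fibration has $w_{45}=x_{15}^3\ne0$. It is therefore nontrivial, as are all its completed fibrewise suspensions. Together with Proposition 3.2, this proves Theorem A. ∎

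*Remark.* The group of stable 2-complete spherical fibrations over $BG$ of virtual dimension zero is uniquely 3-divisible. Dividing ours by 3 gives a stable fibration with $w=1+x_8+x_{12}+x_{14}+x_{15}$. So the Stiefel–Whitney classes expected in dimension 15 do occur stably. Proposition 3.2 is an unstable obstruction.

## 5. Proof of Theorem B

Let $\rho:S\to U(n)$ be $\mathcal F$-invariant. By (2.1) and [Wo], the obstructions to extending it lie in
$$\lim\nolimits^{j+1}_{\mathcal O}\ \pi_j\big(BC_{U(n)}(\rho P)^\wedge_2\big),\qquad j\ge1.$$
The centralizers are products of unitary groups, so $\pi_1=0$. The functor $\pi_2$ is
$$\Phi(P)=\mathbb Z_2[\text{irreducible constituents of }\rho|_P],$$
with maps given by restriction of representations. It suffices to show that all higher limits over $\mathcal O$ vanish above degree 3, and that $\lim^3\Phi=0$.

### 5.1 The subgroups that matter

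Let $U$ be the centre of $SU(2)^3/\{\pm1\}=\mathrm{Spin}(4)\circ\mathrm{Spin}(3)$. Let $Q_\infty\supset Q_8$ be the discrete torus normalizer in $SU(2)$. Define four subgroups of $\mathrm{Spin}(7)$:

* $Q=Q_8^3/\{\pm1\}$ and $Q'=(Q_8\times Q_8\times Q_\infty)/\{\pm1\}$;
* $D=2^{1+6}$, the preimage of the diagonal subgroup of $SO(7)$;
* $D'$, the extension of $D$ by the four-group that permutes the first four coordinates regularly.

**Lemma 5.1.** *A centric radical subgroup $P$ is conjugate to $A$, $Q$ or $D$, or else $\mathrm{Out}_{\mathcal F}(P)$ has 2-rank at most 2. For $P=A,Q,Q',D,D'$, the groups $\mathrm{Out}_{\mathcal F}(P)$ are respectively*
$$GL_4(2),\quad\Sigma_3\wr\Sigma_3,\quad\Sigma_3\wr\Sigma_2,\quad\Sigma_7,\quad\Sigma_3\times\Sigma_3.$$

*Proof.* Centric radical subgroups in a Lie group are discrete forms of 2-stubborn subgroups [BLO, §9]. The stubborn subgroups of $\mathrm{Spin}(7)$ correspond to those of $O(7)$, with the same Weyl groups. By [Ol], those of $O(7)$ are products of the following factors:

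* $O(1)$ and $O(2)$, with trivial Weyl group;
* $Q_8\circ Q_8\subset O(4)$, with Weyl group $\Sigma_3\wr\Sigma_2$;
* other irreducible subgroups of $O(4)$, with Weyl group $1$ or $\Sigma_3$. One of these is $O(1)\wr(\mathbb Z/2)^2$, with Weyl group $\Sigma_3$.

The Weyl group of a product also permutes equal factors. So the only Weyl groups of 2-rank greater than 2 are those of $D$ and $Q$. This settles every case in which $\mathrm{Aut}_{\mathcal F}(P)$ fixes a central involution, including $D$ and $D'$.

Otherwise the elements of order at most 2 in $Z(P)$ form a group $E$ of rank at least 2. The subgroup $P$ is radical in $C_G(E)$, because its outer automorphism group there is normal in $\mathrm{Out}_{\mathcal F}(P)$. If $E$ has rank 4, then $P=A$. If $E$ has rank 3, then $P=\check T\rtimes\langle\omega\rangle$ and $\mathrm{Out}_{\mathcal F}(P)\le GL_3(2)$.

If $E=U$, then $P=(P_1\times P_2\times P_3)/\{\pm1\}$, with each $P_i$ equal to $Q_8$ or $Q_\infty$. Let $z_i$ be the involution of $P_i$. The centre of $P/\langle z_i\rangle$ has order 8 if $P_i=Q_8$, and order 4 otherwise. So if the factors are not all alike, some $z_i$ is fixed and the first case applies. This covers $Q'$. If all factors are $Q_\infty$, then $\mathrm{Out}_{\mathcal F}(P)\le GL(U)$.

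For $P=Q$, the Frattini argument shows that $\mathrm{Out}_{\mathcal F}(Q)$ is an extension of $GL(U)=\Sigma_3$ by $\Sigma_3^3$. It permutes the images in $Q/U$ of the centres of the $Q/\langle z_i\rangle$. These are three complementary four-groups, and the action on them identifies the group with $\Sigma_3\wr\Sigma_3$. ∎

By (L1) and (L2), all higher limits over $\mathcal O$ vanish above degree 3. Since $\Phi(A)$ has rank at most $16<64$, the group $\Lambda^3(\mathrm{Out}_{\mathcal F}(P);\Phi(P))$ vanishes unless $P$ is conjugate to $Q$ or $D$. We show that these two contributions are cancelled by $Q'$ and $D'$.

### 5.2 A presentation of $\Lambda^3$

Let $\Gamma$ be $\Sigma_3\wr\Sigma_3$ or $\Sigma_7$. In the first case, let $t_i$ be the involution of the $i$th factor induced by $Q_\infty$, and let $\theta$ interchange the first two factors. Define subgroups as follows.

| $\Gamma$ | $a_1$ | $a_2$ | $b$ | $v$ | $\Sigma'$ |
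|---|---|---|---|---|---|
| $\Sigma_3\wr\Sigma_3$ | $\langle t_1\rangle$ | $\langle t_3\rangle$ | $\langle t_1,t_2,t_3\rangle$ | $\langle\theta\rangle$ | third factor |
| $\Sigma_7$ | $\langle(12)\rangle$ | $\langle(56)\rangle$ | $\langle(12),(34),(56)\rangle$ | $\langle(12)(34),(13)(24)\rangle$ | $\Sigma_{\{5,6,7\}}$ |

In both cases put $d=\langle a_1,v\rangle$, $e=\langle a_2,v\rangle$, $s=\langle a_1,a_2,v\rangle$ and $c=N_s(v)$. Then $s$ is a self-normalizing Sylow subgroup. The nontrivial radical 2-subgroups are the conjugates of
$$a_1\sim a_2,\quad v,\quad b,\quad d,\quad e,\quad s.$$

For $\Sigma_7$ this is the standard list. For the wreath product, write $\Gamma=\mathbb F_3^3\rtimes(\mathbb Z/2\wr\Sigma_3)$ and sort a radical subgroup by its fixed space in $\mathbb F_3^3$. A plane gives $a_1$ or $v$. A line gives its full pointwise stabilizer, $d$ or $e$. The zero space gives a radical subgroup of $\mathbb Z/2\wr\Sigma_3$, that is, $b$ or $s$.

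There are six classes of chains $x<y<s$ of nontrivial radical subgroups:

| $(x,y)$ | Normalizer of the chain |
|---|---|
| $(a_1,b)$, $(a_1,d)$ | $b$ |
| $(a_2,b)$ | $s$ |
| $(a_2,e)$, $(v,e)$, $(v,d)$ | $c$ |

By (L3), $\Lambda^3(\Gamma;M)$ is generated by classes $[m]_{xy}$, where $m\in M$ is fixed by the normalizer of $x<y<s$. Coboundaries of cochains on chains $1<x<s$ and $1<y<s$ give the following identifications, up to sign.

* For $m\in M^b$, the two classes in the first row agree. Call their value $[m]$.
* For $m\in M^c$, the three classes in the last row agree. Call their value $\{m\}$.
* For $m\in M^s$, all six classes agree.

Coboundaries of cochains on the chains $1<x<y$ give two more relations.

**(R1)** If $m$ is also fixed by $\Sigma'$, then $[m]=0$, respectively $\{m\}=0$. If $m$ is fixed by $N(e)$, then $\{m\}=0$.

Indeed, the normalizers of $a_1<d$, $v<d$ and $v<e$ are $\langle b,\Sigma'\rangle$, $\langle c,\Sigma'\rangle$ and $N(e)$. Each of these chains occurs in only one of the six classes.

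**(R2)** If $g\in N(b)$ conjugates $a_2$ to $a_1$, then $[gm]=\pm[m]$ for $m\in M^s$.

This holds because $a_1<b$ and $a_2<b$ are conjugate. It has the following consequence.

**(R3)** In any quotient where all classes $\{m\}$ vanish, $[hm]=\pm[m]$ for all $h\in N(b)$ and $m\in M^b$.

To see this, note that $[\,\cdot\,]$ then vanishes on $M^s$ and on $gM^s$. These are the fixed submodules in $M^b$ of two transpositions that generate $N(b)/b\cong\Sigma_3$. For either transposition $h$ we get $[m+hm]=0$.

### 5.3 The connecting map

Let $(P,P')$ be $(Q,Q')$ or $(D,D')$. Put $\Gamma=\mathrm{Out}_{\mathcal F}(P)$, $P^+=N_{P'}(P)$ and $V=P^+/P$. Thus $V=a_2$ in the first case and $V=v$ in the second. These pairs have three properties.

1. $V$ is a minimal nontrivial radical subgroup of $\Gamma$.
2. Every $\mathcal F$-conjugate of $P$ inside $P'$ is $P'$-conjugate to $P$.
3. Restriction identifies $\mathrm{Out}_{\mathcal F}(P')$ with $\Delta=N_\Gamma(V)/V$.

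Properties 1 and 3 follow from the lists above. For property 2, a conjugate of $Q$ in $Q'$ contains $U$. It is the preimage of a subgroup $(\mathbb Z/2)^6$ of $(\mathbb Z/2)^4\times(Q_\infty/\{\pm1\})$, and all four-groups in the last factor are conjugate. A conjugate of $D$ in $D'$ has the same centre as $D$, so it is conjugate to $D$ in $\mathrm{Spin}(7)$. The corresponding subgroup of $O(7)$ is generated by seven reflections, and the subgroup corresponding to $D'$ contains only the seven diagonal reflections.

Write $\lesssim$ for subconjugacy in $\mathcal F$. Let $\Psi$ be the subquotient of $\Phi$ supported on the subgroups $X$ with $P\lesssim X\lesssim P'$.

**Lemma 5.2.** *The group $\lim^3\Psi$ is a quotient of $\Lambda^3(\Gamma;\Phi(P))$. Let $V<y<s'$ be a chain of radical subgroups, and let $m'\in\Phi(P')$ be fixed by its normalizer. Then the class with value $m'|_P$ on this chain vanishes in the quotient.*

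*Proof.* Let $\bar\Psi$ be the quotient of $\Psi$ by its part concentrated at $P$. No subgroup in its support is conjugate to $Q$ or $D$. Here we use that $D\not\lesssim Q'$, since centric subgroups of $Q'$ have $U$ in their centres. By (L1) there is an exact sequence
$$\lim\nolimits^2\bar\Psi\xrightarrow{\ \partial\ }\Lambda^3(\Gamma;\Phi(P))\to\lim\nolimits^3\Psi\to0.$$
For the same reason, $\lim^2\bar\Psi\to\Lambda^2(\Delta;\Phi(P'))$ is onto.

The isomorphism in (L1) is induced by a functor $i_P:\mathcal O_2(\Gamma)\to\mathcal O$. Its source is equivalent to the category of pairs $P_0\trianglelefteq X\le S$ with $P_0$ conjugate to $P$, and it sends such a pair to $X$. By property 2, passing from $P'\trianglelefteq X$ to $P\trianglelefteq N_X(P)$ defines a functor. By property 3 this is the usual functor $j:\mathcal O_2(\Delta)\to\mathcal O_2(\Gamma)$.

The inclusions $N_X(P)\le X$ form a natural transformation $i_Pj\to i_{P'}$. So the following square commutes:
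$$\begin{array}{ccc}
\lim^2\bar\Psi&\twoheadrightarrow&\Lambda^2(\Delta;\Phi(P'))\\
\downarrow i_P^*&&\downarrow\mathrm{res}\\
\lim^2(\bar\Psi\circ i_P)&\xrightarrow{\ j^*\ }&\Lambda^2(\Delta;\Phi(P^+)).
\end{array}$$
By properties 1 and 2, the only radical subgroups in the support of $\bar\Psi\circ i_P$ are the conjugates of $V$. Hence $j^*$ is an isomorphism.

In the complex (L3) for $\bar\Psi\circ i_P$, every 2-cochain is a cocycle. By the square and naturality in the coefficient module, the image of $i_P^*$ contains the cocycle with value $m'|_{P^+}$ on $V<y<s'$. Finally, $\partial$ is $i_P^*$ followed by the connecting map for $\Psi\circ i_P$. In (L3), that connecting map sends this cocycle to the cochain with value $m'|_P$ on $1<V<y<s'$. ∎

The same conclusion holds for conjugates of $V$, using the corresponding conjugates of $P'$.

**Lemma 5.3.** *In both cases $\lim^3\Psi=0$.*

*Proof.* Put $M=\Phi(P)$, and work in the quotient $\lim^3\Psi$.

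*The case $P=Q$.* The irreducible characters of $Q_8$ are $1$, the two-dimensional character $\varrho$, and linear characters $\kappa_0,\kappa_1,\kappa_2$. Number them so that $t_i$ fixes $\kappa_0$. The $t_i$-fixed virtual characters are spanned by $\kappa_1+\kappa_2$ and by the $\Sigma_3$-fixed characters $1$, $\varrho$ and $\kappa_0+\kappa_1+\kappa_2$. Every irreducible representation of $Q_\infty$ containing $\kappa_1$ is two-dimensional and restricts to $\kappa_1+\kappa_2$.

The module $M^c$ is spanned by elements $m\otimes y$, where $m$ is an orbit sum on the first two factors and $y$ is one of these four characters. If $y$ is $\Sigma_3$-fixed, then $\{m\otimes y\}=0$ by (R1). If $y=\kappa_1+\kappa_2$, then $m\otimes y$ is the restriction of an element of $\Phi(Q')^c$. So it vanishes by Lemma 5.2, applied to $a_2<e<s$. Thus (R3) applies.

The module $M^b$ is spanned by products $y_1\otimes y_2\otimes y_3$ of the four characters. If $y_3$ is $\Sigma_3$-fixed, the class vanishes by (R1). Otherwise (R3) moves $y_3=\kappa_1+\kappa_2$ to the first position. The class then vanishes by Lemma 5.2, applied to $a_1<b<s$.

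*The case $P=D$.* Here $c=s$. The unique nonlinear irreducible character of $D$ is $\Gamma$-fixed, so it contributes nothing by (R1). The linear characters $\psi_J$ correspond to the subsets $J\subset\{1,\dots,7\}$ with $|J|\le3$.

Consider the $s$-orbit sum of a constituent $\psi_J$. If $J\subset\{5,6,7\}$, it is fixed by $N(e)=\Sigma_4\times\Sigma_2$, and (R1) applies. Otherwise the stabilizer $v_J$ has order at most 2. Modulo the centre, the normalizer of $D$ is the split extension $(\mathbb Z/2)^6\rtimes\Sigma_7$. So an irreducible character of $D'$ over $\psi_J$ is induced from the product of $\psi_J$ with a character of $v_J$. It restricts to the $v$-orbit sum of $\psi_J$. As $|v_J|\le2$, it is fixed by the stabilizer of $J$ in $s$. Its $s$-orbit sum therefore restricts to that of $\psi_J$, and Lemma 5.2 applies. So all classes $\{m\}$ vanish, and (R3) holds.

A $b$-orbit of subsets is determined by whether $J$ contains 7 and by the sizes of its intersections with $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. If two of the three sizes agree, (R3) moves the orbit sum into $M^s$, where its class vanishes. Otherwise (R3) makes the sizes $(2,1,0)$. Then $7\notin J$, the orbit sum is $\Sigma'$-fixed, and (R1) applies. ∎

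To finish, let $\Phi_1\subset\Phi_2\subset\Phi$ be the subfunctors supported on $\{X\lesssim Q'\}$ and on $\{X\lesssim Q'\text{ or }X\lesssim D'\}$. Then $\Phi_1$ and $\Phi_2/\Phi_1$ map onto the two functors $\Psi$. The two kernels, and $\Phi/\Phi_2$, vanish at $Q$ and $D$, so their $\lim^3$ is zero. By Lemma 5.3, $\lim^3\Phi=0$. Hence $\rho$ extends to $BG$.

For the last sentence of Theorem B, a map $B\mathrm{Spin}(7)\to BU(n)^\wedge_2$ gives a representation of $S$. If its character $\chi$ on $\check T$ is $W$-invariant, then its character on $S$ is $\tilde\chi$, so it is $\mathcal F$-invariant. The converse follows by restriction. ∎

## 6. A representation of dimension $2^{21}$

We use a character whose extension vanishes off the torus. The same device is used in [CC, §3]. Choose one root from each pair $\pm\gamma$ in $\mathcal R$, and put
$$\chi=\prod_{\pm\gamma}\big(e^{\gamma/2}+e^{-\gamma/2}\big).$$
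The sum of the 21 chosen roots is $W$-invariant modulo $2L$, so it lies in $2L$. Thus $\chi$ is a $W$-invariant character of $\check T$ of degree $2^{21}$. It vanishes wherever a root takes the value $-1$.

We claim that $\tilde\chi(g)=0$ for $g\in S\setminus\check T$. The roots of $\mathrm{Spin}(7)$ are primitive in $L$, so they are unit multiples of elements of $\mathcal R$. It therefore suffices to show that $g$ has eigenvalue $-1$ on $\Lambda^2\mathbb C^7$.

If $g$ preserves the three coordinate planes, it reflects one of them, and so has eigenvalues $1$ and $-1$. Otherwise $g$ interchanges the first two planes. Its eigenvalues on their sum are then stable under negation and inversion. Either they include a pair $\mu\ne-\mu^{-1}$, or they are $i,i,-i,-i$. In each case two eigenvalues have product $-1$, which proves the claim.

It follows that $16\tilde\chi=\mathrm{Ind}_{\check T}^S\chi$ is a character of $S$.

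Next, on each $\check T[2^k]$ the character $\chi$ agrees with a virtual character of $\mathrm{Spin}(7)$. To see this, split $\chi$ into orbit sums under the Weyl group of $\mathrm{Spin}(7)$, and approximate a weight in each orbit by an integral weight with the same stabilizer.

So on each finite subgroup of $S$, the function $\tilde\chi$ has integral and nonnegative multiplicities. Thus it is the character of an $\mathcal F$-invariant representation of $S$. By Theorem B this representation extends to $BG$. It is nontrivial, so it is faithful by Lemma 2.1. This proves the first half of Theorem C.

## 7. The lower bound

Let $\rho$ be a nontrivial $\mathcal F$-invariant representation of $S$. We show that $\dim\rho\ge1792$. With Lemma 2.1, this completes the proof of Theorem C.

The weights of $\rho$ form a $W$-invariant multiset in $L$, and they are not all zero. All counts below include multiplicities.

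**Lemma 7.1 (balance).** *Suppose that $b+c$ is even and $(0,b,c)$ is not a weight. Then there are equally many weights $(a,b,c)$ with $a\equiv0$ and with $a\equiv2\pmod4$. The same holds in the other two coordinates.*

*Proof.* Let $\nu\in S$ be a Weyl element of the first factor of $SU(2)^3/\{\pm1\}$. All reflections are conjugate, so we may choose coordinates in which $\nu$ acts as $s_1$. The element $\nu$ is conjugate in that factor to a toral element $h$ of order 4. A weight with $a$ even takes the value $(-1)^{a/2}$ on $h$.

For $t$ in the discrete torus of the other two factors, we have $\operatorname{tr}\rho(ht)=\operatorname{tr}\rho(\nu t)$. Compare the coefficients of the character $(b,c)$ of $t$. On the left we get the difference of the two counts. On the right we get the trace of $\nu$ on the weight space of $(0,b,c)$, which is zero. ∎

### Passing to the other prime above 2

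Let $K=\mathbb Q(\alpha)\subset\mathbb Q_2$. Since $K$ is dense, there is a $K$-linear map from the $K$-span of the coordinates of the weights to $K$ that preserves each coordinate modulo 4 and kills no nonzero coordinate. Apply it to all weights. This preserves $W$-invariance, since $W$ is defined over $K$. It also preserves the balance property, because each new count is a sum of old ones. So we may assume that all weights lie in $K^3$.

Let $O'$ be the localization of $\mathbb Z[\alpha]$ at the prime $(\alpha)$, and call its units *$\alpha$-units*. Its residue field is $\mathbb F_2$, and $\beta$ is an $\alpha$-unit. The words *even* and *odd*, and congruences modulo 4, still refer to $\mathbb Z_2$. The lattice
$$L'=\{(a,b,c)\in O'^3:a\equiv b\equiv c\bmod\alpha\}$$
is $W$-stable. For $\sigma$, this follows because the last two coordinates of $\sigma(a,b,c)$ have sum $\alpha a$, and the first two differ by $(a+b+c)/\beta-c$. A 3-cycle acts nontrivially on $L'/\alpha L'$, so $W$ acts there as $GL_3(2)$.

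Multiplication by $\alpha$ preserves the balance property. So we may assume that all weights lie in $L'$, but not all lie in $\alpha L'$. Let $X$ be the multiset of weights outside $\alpha L'$.

For a $W$-invariant multiset $O$ in $L\cap(L'\setminus\alpha L')$, let $O^\circ$ be the part whose coordinates are $\alpha$-units. This condition holds on four of the seven nonzero classes of $L'/\alpha L'$. Hence $|O^\circ|=\frac47|O|$.

If $b$ and $c$ are $\alpha$-units, then $(0,b,c)\notin L'$. So **$X^\circ$ is balanced on every coordinate line on which the varying coordinate is even.**

If an orbit $O$ lies outside $2L$, its members with all coordinates even form a single orbit of signed permutations, of size $|O|/7$. Say that $O$ has *type 1* if these members lie in $O^\circ$, and *type 2* otherwise. Orbits in $2L$ have *type 0*. The members of $O^\circ$ are then distributed as follows, as fractions of $|O|$.

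| Type | All coordinates even | Exactly one coordinate even |
|---|---|---|
| 0 | $4/7$ | $0$ |
| 1 | $1/7$ | $3/7$ |
| 2 | $0$ | $4/7$ |

**Lemma 7.2.** $|X|=8\,|X\cap2L|$.

*Proof.* Let $n_i$ be the number of members of $X$ of type $i$. On a line with $b,c$ even, changing $a$ by 2 modulo 4 interchanges types 0 and 1. Balance gives $n_1=4n_0$.

Now let $b,c$ be odd. Choose the sign $\varepsilon$ so that $\alpha a+b-\varepsilon c\equiv0\pmod4$. Then $\sigma(a,b,\varepsilon c)$ has all coordinates even. So $(a,b,c)$ has type 1 exactly when $(b+\varepsilon c)/\alpha$ is an $\alpha$-unit. This holds for exactly one sign, since the two values differ by $\beta c$. Changing $a$ by 2 modulo 4 changes $\varepsilon$, and so interchanges types 1 and 2. Balance gives $3n_1=4n_2$.

Hence $n_0+n_1+n_2=8n_0$. ∎

Put $F=\beta^{-1}(X\cap2L)$. This is a nonempty $W$-invariant multiset in $L\cap(L'\setminus\alpha L')$. Apply balance to the weights $\beta(x,y,z)\in X^\circ$, first in the third coordinate and then in the second. We obtain:

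> $(*)$ For each even $x$, the multiset $F^\circ$ has as many members $(x,\text{even},\text{even})$ as members $(x,\text{odd},\text{odd})$.

**Lemma 7.3.** $|F|\ge224$.

*Proof.* Let $f_i$ be the number of members of $F$ of type $i$. Summing $(*)$ over $x$ gives
$$\frac{4f_0+f_1}{7}=\frac{3f_1+4f_2}{21},$$
so $f_2=3f_0$.

Orbits have size 42, 56, 168 or 336. Those of size 42 have the form $u\mathcal R$ with $u$ an $\alpha$-unit. Such an orbit has type 2 for odd $u$ and type 0 for even $u$. The set $(u\mathcal R)^\circ$ consists of the signed permutations of $(u\beta,u,u)$.

Suppose that $f_0>0$ and $|F|<224$. Then $f_0=42$, $f_2=126$ and $f_1=0$. So $F$ consists of one orbit $u\mathcal R$ with $u$ even and three with $u$ odd. The first contains a member $(x,\text{even},\text{even})$ of $F^\circ$ with $x\equiv0\pmod4$. But every member $(x,\text{odd},\text{odd})$ of $F^\circ$ has $x\equiv2\pmod4$. This contradicts $(*)$.

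Suppose instead that $f_0=0$. Then every orbit $O$ in $F$ has type 1. Its all-even members are the signed permutations of some $\beta(x,y,z)$ with $x+y+z$ odd. Up to the sign of the last coordinate, the members $(\text{even},\text{odd},\text{odd})$ of $O$ are the images of these under $\sigma$. The first coordinate of such an image is $\beta(y+z)/\alpha$. It is an $\alpha$-unit for exactly one sign of $z$, and it is congruent to 2 modulo 4 exactly when $x$ is even.

Each of the two parity patterns in $(*)$ accounts for $|O|/7$ members of $O^\circ$. The proportions with first coordinate congruent to 2 modulo 4 are:

| Odd entries among $x,y,z$ | (even, even, even) | (even, odd, odd) |
|---|---|---|
| three | $1$ | $0$ |
| one | $1/3$ | $2/3$ |

Let $p$ and $q$ be the total sizes of the orbits in the two rows. Then $(*)$ gives $p+q/3=2q/3$, so $q=3p$. Orbits of type 1 have at least 56 members, so $|F|=4p\ge224$. ∎

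Therefore $\dim\rho\ge|X|=8|F|\ge1792$. This proves Theorem C. ∎
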